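\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\def\leq{\leqslant}
\def\geq{\geqslant}

\newtheorem{thm}{Theorem}
\newtheorem{claim}{Claim}
\newtheorem{cor}{Corollary}

\begin{document}

\title[Cancellation in factorization semigroups]
{Cancellation in factorization semigroups and irreducibility of
Hurwitz spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $C$ be a conjugacy class of odd permutations in $\mathcal S_d$
with at least two fixed points. Kulikov proved that a factorization
which generates $\mathcal S_d$, and in which the number of factors from
$C$ exceeds an explicit bound, is determined up to Hurwitz moves by its
type and its product. We give a short self-contained proof with a
smaller bound. It rests on a cancellation law valid for all finite
groups.
\end{abstract}

\maketitle

\section*{Introduction}

We use the language of Kulikov's papers \cite{K1}, \cite{K2}. Let $G$
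be a finite group. Its {\it factorization semigroup} $S_G$ consists of
the words in the letters $x_g$, $g\in G\setminus\{\mathbf 1\}$, taken
up to the {\it Hurwitz moves}
$$x_g\cdot x_h\ \longleftrightarrow\ x_{ghg^{-1}}\cdot x_g .$$
The empty word is allowed; it is the element $x_{\mathbf 1}$ of
\cite{K2}. The moves preserve the following data of a word
$s=x_{g_1}\cdots x_{g_l}$: its {\it product} $\alpha(s)=g_1\cdots g_l$,
its {\it length} $ln(s)=l$, the subgroup
$G_s=\langle g_1,\dots,g_l\rangle$ and, for each conjugacy class $C$,
the number $ln_C(s)$ of indices $i$ with $g_i\in C$. The list of the
numbers $ln_C(s)$ is the {\it type} $\tau(s)$. We call $s$
{\it generating} if $G_s=G$.

The group $G$ acts on $S_G$ by the automorphisms
$\rho(g):x_h\mapsto x_{ghg^{-1}}$, and repeated moves give
\begin{equation}\label{swap}
s_1\cdot s_2=\rho(\alpha(s_1))(s_2)\cdot s_1 .
\end{equation}
In particular, every element with product $\mathbf 1$ is central.

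For a conjugacy class $C\neq\{\mathbf 1\}$, let $S_C\subset S_G$ consist
of the words in the letters $x_a$, $a\in C$. Write $n_C$ for the order
of the elements of $C$, and put
$$k_C=|C|,\qquad N_C=n_Ck_C+n_C+3 .$$
When $G$ is the symmetric group $\mathcal S_d$, we write $\Sigma_d$ for
$S_G$, and $f_C$ for the number of fixed points of an element of $C$.

\begin{thm}\label{main}
Let $C\subset\mathcal S_d$ be a conjugacy class of odd permutations
with $f_C\geq2$. If $s,s'\in\Sigma_d$ are generating,
$\tau(s)=\tau(s')$, $\alpha(s)=\alpha(s')$ and $ln_C(s)\geq N_C$, then
$s=s'$.
\end{thm}

This is Theorem 1 of \cite{K2}, where the threshold is shown to be less
than
$$3^{d-3}(2d-1)(d-1)m_C+n_Ck_C+1 ;$$
here $m_C\geq1$ is the length of a certain expression of a transposition
by elements of $C$. Our $N_C$ satisfies this inequality. Indeed,
$d\geq4$, and the lengths $l_i$ of the nontrivial cycles of an element
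of $C$ add up to at most $d-2$, so that
$n_C\leq\prod 2^{l_i-1}\leq2^{d-3}$. Some threshold is necessary, by the
example of Wajnryb \cite{W} quoted in \cite{K2}.

\begin{cor}\label{stable}
Let $C$ be as in Theorem {\rm\ref{main}}, and let $h\in S_C$ be any
generating element of length at least $N_C$. Then
$s_1\cdot h=s_2\cdot h$ whenever $s_1,s_2\in\Sigma_d$ have the same type
and product. Thus every subsemigroup of $\Sigma_d$ containing $S_C$ is
stable in the sense of {\rm\cite{K2}}.
\end{cor}

We derive Theorem \ref{main} from a cancellation law in which the
symmetric group plays no role.

\begin{thm}\label{cancel}
Let $C\neq\{\mathbf 1\}$ be a conjugacy class of a finite group $G$, and
let $s,s'\in S_G$ be generating, with $ln_C(s)\geq N_C$. If
$u\cdot s=u\cdot s'$ for some $u\in S_C$, then $s=s'$.
\end{thm}

Because of Theorem \ref{cancel}, it is enough to prove Theorem
\ref{main} after the letters of $C$ have been made invertible, and then
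it is a short computation in a central extension of $\mathcal S_d$.
Beyond elementary group theory, the two proofs use only the standard
presentation of $\mathcal S_d$.

The proof in \cite{K2} stays inside the semigroup. It builds words of
length exponential in $d$ that behave like transpositions, embeds the
semigroup of generating factorizations into transpositions in $S_C$, and
then reduces $s$ to a normal form, using the classification of such
factorizations from \cite{K1}. We keep one of Kulikov's ideas: lifts of
the transpositions are obtained from a word with product $(1,2)$ whose
factors fix $3$ and $4$. The long words, the embedding, the
classification and the normal form are not needed.

The passage to a central extension goes back to Conway and Parker (see
the appendix of \cite{FV}). It was developed by Ellenberg, Venkatesh and
Westerland (see \cite{Wo}), by Kulikov \cite{K3} and by L\"onne
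\cite{L}. The main theorem of \cite{K3}, together with the computation
of ambiguity indices by Bogomolov and Kulikov \cite{BK}, gives Theorem
\ref{main} with an unspecified threshold. In the Conway--Parker
argument, cancellation comes from the fact that a sequence of
surjections of finite sets eventually consists of bijections, and this
yields no bound. The new ingredient here is the direct proof of Theorem
\ref{cancel}. Its pattern, comparing two choices through a third one
disjoint from both, is familiar from connectivity arguments in
homological stability.

Finally, let $\mathrm{HUR}_{d,t}^{\mathcal S_d}(\mathbb P^1)$ be the
Hurwitz space parametrizing $d$-sheeted coverings of $\mathbb P^1$ with
monodromy group $\mathcal S_d$ and local monodromies of type $t$. By the
classical description (see \cite[Section 3]{K1}), its irreducible
components correspond to the $\mathcal S_d$-orbits of generating
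elements of $\Sigma_d$ with type $t$ and product $\mathbf 1$. So Theorem
\ref{main} has the following consequence, which is Theorem 3 of
\cite{K2}.

\begin{thm}\label{hur}
Let $C$ be as in Theorem {\rm\ref{main}}. If $C$ occurs at least $N_C$
times in $t$, then $\mathrm{HUR}_{d,t}^{\mathcal S_d}(\mathbb P^1)$ is
irreducible whenever it is nonempty.
\end{thm}

\section{Proof of Theorem \ref{cancel}}

Put $n=n_C$ and $k=k_C$. We shall remove $n$ equal letters from a long
word and show that the resulting element of $S_G$ depends neither on the
letters chosen nor on Hurwitz moves. An equality sign always means
equality in $S_G$; words that agree letter by letter are called
{\it identical}.

The first claim and the pigeonhole argument after it are standard; they
come from the appendix of \cite{FV}.

\begin{claim}\label{power}
If $s$ is generating, then $x_a^n\cdot s=x_b^n\cdot s$ for all
$a,b\in C$.
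\end{claim}

\begin{proof}
Let $x_g$ be a letter of $s$, say $s=s_1\cdot x_g\cdot s_2$. The
elements $x_a^n$, $a\in C$, are central, so for every $a\in C$
$$x_a^n\cdot s=s_1\cdot x_g\cdot x_a^n\cdot s_2
=s_1\cdot x_{gag^{-1}}^n\cdot x_g\cdot s_2=x_{gag^{-1}}^n\cdot s .$$
These elements $g$ generate $G$, which acts transitively on $C$.
\end{proof}

Let $w=x_{g_1}\cdots x_{g_l}$ be a word and $P$ a set of positions in
it. Denote by $w_P$ the subword in these positions. Pulling its letters
to the front by the moves $x_g\cdot x_h\to x_h\cdot x_{h^{-1}gh}$, we
get
\begin{equation}\label{pull}
w=w_P\cdot w^P .
\end{equation}
Here $w^P$ is the word with letters $x_{\pi_j^{-1}g_j\pi_j}$,
$j\notin P$, where $\pi_j$ is the ordered product of the $g_p$ with
$p\in P$, $p>j$.

Call $P$ a {\it block} of $w$ if $w_P$ is the word $x_a^n$ for some
$a\in C$, and $G_{w^P}=G_w$. {\it Every word with $ln_C(w)>nk$ has a
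block.} Indeed, some letter $x_a$, $a\in C$, occurs at least $n+1$
times. Let $P$ consist of $n$ of its positions. Any other occurrence is
conjugated only by a power of $a$, so $x_a$ still occurs in $w^P$, and
$G_{w^P}=G_w$ by (\ref{pull}).

The next claim says that letters can be pulled to the front in two
stages.

\begin{claim}\label{stages}
If $P\subset R$ are sets of positions in $w$, then there is a word $v$
such that $w_R=w_P\cdot v$ and $w^P=v\cdot w^R$.
\end{claim}

\begin{proof}
Let $v$ be the subword of $w^P$ coming from the positions
$R\setminus P$. The first equality is (\ref{pull}) for the word $w_R$.
Now pull $v$ to the front of $w^P$. Over the two stages, the element
$g_j$, $j\notin R$, is conjugated by $\pi_j\pi_j'$, where $\pi_j'$ is
the product of the part of $v$ to the right of position $j$. Applying
(\ref{pull}) to the part of $w_R$ to the right of position $j$, we see
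that its product is $\pi_j\pi_j'$. Hence the word left behind is $w^R$.
\end{proof}

\begin{claim}\label{key}
Let $w$ and $\widetilde w$ be generating words that differ by one
Hurwitz move, with $ln_C(w)\geq nk+2n+3$. If $P$ is a block of $w$ and
$Q$ is a block of $\widetilde w$, then $w^P=\widetilde w^{\,Q}$.
\end{claim}

\begin{proof}
Let the move take place in positions $i,i+1$, and put
$R=P\cup Q\cup\{i,i+1\}$. The subwords $w_R$ and $\widetilde w_R$ differ
by the same move, so $w_R=\widetilde w_R$. The words $w^R$ and
$\widetilde w^R$ are identical, because the move preserves the product
$g_ig_{i+1}$. Since $|R|\leq2n+2$, we have $ln_C(w^R)>nk$. Thus $w^R$
has a block:
$$w^R=x_c^n\cdot r,\qquad c\in C,\quad G_r=G_{w^R}.$$

Let $w_P=x_a^n$ and take $v$ from Claim \ref{stages}. The element
$v\cdot w^R=w^P$ is generating, and hence so is $v\cdot r$. By Claim
\ref{power},
$$w^P=v\cdot x_c^n\cdot r=x_c^n\cdot v\cdot r=x_a^n\cdot v\cdot r
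=w_R\cdot r .$$
The same computation for $\widetilde w$ and $Q$, with the same $r$,
gives $\widetilde w^{\,Q}=\widetilde w_R\cdot r=w_R\cdot r$.
\end{proof}

We can now prove Theorem \ref{cancel}. Multiplying $s$ and $s'$ by a
letter preserves the hypotheses on them, so by induction on $ln(u)$ it
suffices to treat $u=x_a$, $a\in C$. In that case
$x_a^n\cdot s=x_a^n\cdot s'$. Represent $s$ and $s'$ by words, and join
the word $x_a^n\cdot s$ to the word $x_a^n\cdot s'$ by a chain of
Hurwitz moves. Every word in the chain is generating and has at least
$N_C+n=nk+2n+3$ letters from $C$. Choose a block in each of them, taking
the first $n$ positions at the two ends of the chain. By Claim
\ref{key}, removing the chosen block gives the same element of $S_G$ all
along the chain. At one end this element is $s$, and at the other it is
$s'$. \qed

\section{Proof of Theorem \ref{main}}

Put $z=\prod_{a\in C}x_a^{n_C}\in S_C$. The factors $x_a^{n_C}$ are
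central and are permuted by $\mathcal S_d$, so $z$ is central and fixed
by $\mathcal S_d$. Let $\widehat\Sigma$ be the monoid of fractions
$s\cdot z^{-j}$, where $s\in\Sigma_d$ and $j\geq0$. Two elements
$s,s'\in\Sigma_d$ become equal in $\widehat\Sigma$ exactly when
$z^j\cdot s=z^j\cdot s'$ for some $j$. So by Theorem \ref{cancel} it
suffices to prove that $s=s'$ in $\widehat\Sigma$, and we work there
from now on. The product $\alpha$, the length $ln$ (now with values in
$\mathbb Z$), the action $\rho$ and the relation (\ref{swap}) all extend
to $\widehat\Sigma$.

The letters $x_a$, $a\in C$, divide $z$ on both sides, so they are
invertible. Let $U$ be the group they generate. By (\ref{swap}),
\begin{equation}\label{inner}
\rho(\alpha(u))(v)=u\cdot v\cdot u^{-1}\qquad
\text{for } u\in U,\ v\in\widehat\Sigma .
\end{equation}
A conjugacy class of odd permutations generates the symmetric group, so
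$\alpha(U)=\mathcal S_d$. It follows from (\ref{inner}) that the
elements with product $\mathbf 1$, being central, are fixed by
$\mathcal S_d$.

\begin{claim}\label{group}
There is an $\mathcal S_d$-invariant subgroup $H\subset U$ such that
$\alpha(H)=\mathcal S_d$ and the identity is the only element of $H$
with product $\mathbf 1$ and length $0$.
\end{claim}

\begin{proof}
Since $f_C\geq2$, the elements of $C$ that fix $3$ and $4$ form a
conjugacy class of odd permutations of the other $d-2$ points. Hence
$(1,2)$ is a product of such elements. This gives $y\in U$ with
$$\alpha(y)=(1,2),\qquad ln(y)>0,\qquad \rho((3,4))(y)=y .$$

We show that $y$ is fixed by the whole centralizer
$Z\simeq\mathcal S_2\times\mathcal S_{d-2}$ of $(1,2)$. For $g\in Z$,
the elements $y$ and $\rho(g)(y)$ differ by a factor with product
$\mathbf 1$, so they have the same stabilizer in $\mathcal S_d$. This
stabilizer therefore contains $g(3,4)g^{-1}$ for every $g\in Z$, that
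is, all transpositions $(i,j)$ with $i,j\geq3$. By (\ref{inner}) with
$u=v=y$, it also contains $(1,2)$. These transpositions generate $Z$.

Consequently, for each transposition $t=g(1,2)g^{-1}$ the element
$y_t=\rho(g)(y)$ is independent of the choice of $g\in\mathcal S_d$. We
have
$$\alpha(y_t)=t,\qquad y_t^2=y^2,\qquad
y_t\cdot y_{t'}\cdot y_t^{-1}=y_{tt't},$$
the second equality because $\alpha(y^2)=\mathbf 1$ and the third by
(\ref{inner}). Let $H$ be the group generated by all the $y_t$. It is
invariant, and $\alpha(H)=\mathcal S_d$. The elements
$y_i=y_{(i,i+1)}$, $1\leq i<d$, already generate $H$, since repeated
conjugation by them takes $y_1$ to any $y_t$. Modulo the central element
$y^2$ they satisfy
$$y_i^2=1,\qquad y_iy_{i+1}y_i=y_{i+1}y_iy_{i+1},\qquad
y_iy_j=y_jy_i\quad(|i-j|\geq2),$$
both sides of the middle relation being $y_{(i,i+2)}$. These are
defining relations of $\mathcal S_d$ in the generators $(i,i+1)$
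\cite{M}. So $\alpha$ induces an isomorphism
$H/\langle y^2\rangle\to\mathcal S_d$. Thus an element of $H$ with
product $\mathbf 1$ has the form $y^{2m}$, and its length $2m\,ln(y)$
vanishes only for $m=0$.
\end{proof}

Let $s$ and $s'$ be as in Theorem \ref{main}. They have the same type,
and a Hurwitz move interchanges the conjugacy classes of two adjacent
letters. So we can write
$$s=x_{g_1}\cdots x_{g_l},\qquad s'=x_{g_1'}\cdots x_{g_l'},$$
with $g_i'$ conjugate to $g_i$ for each $i$. Since
$\alpha(H)=\mathcal S_d$, relation (\ref{inner}) gives
$x_{g_i'}\in H\cdot x_{g_i}\cdot H$. Since $H$ is invariant, relation
(\ref{swap}) gives $x_g\cdot H=H\cdot x_g$ for every letter $x_g$.
Therefore $s'=h\cdot s$ for some $h\in H$. Comparing products and
lengths, we find $\alpha(h)=\mathbf 1$ and $ln(h)=0$. By Claim
\ref{group}, $h$ is the identity, and $s'=s$. \qed

\end{document}
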